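\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{P}^{\uparrow}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\cav}{cav}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{\textbf{Optimal Rating Design without the First-Order Approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An intermediary rates an agent on a noisy indicator of hidden effort, and a market pays her expected value given the rating. Saeedi and Shourideh characterize optimal ratings by concavifying a gain function, assuming that the first-order approach is valid and that ratings are monotone. We remove both assumptions. For arbitrary action sets and costs, concavification solves the monotone problem once the gain function includes global deviations. A least-squares problem takes its place when all ratings are allowed. We give a necessary and sufficient condition for censorship to be the optimal monotone rating under every cost function. Absent distributional concerns, upper censorship meets it in one-parameter exponential families. We also determine exactly when monotonicity is without loss for every cost. Finally, optimal monotone ratings need not be deterministic. With $N$ tasks and a valid first-order approach, a lottery over $N+1$ partitions always suffices and is sometimes necessary.
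\end{abstract}

\section{Introduction}

Sellers, borrowers and students work partly because someone will grade them. The grader pays them nothing, and can affect their effort only by deciding what the market learns. Saeedi and Shourideh (2020), henceforth SS, study how this should be done. Their Theorem 1 finds the optimal rating from the concave envelope of a gain function defined on the quantiles of the performance indicator. They conclude that optimal ratings are deterministic partitions, and that in leading cases one tail should be censored.

That theorem has two hypotheses. One is the first-order approach (FOA), which ignores large deviations by the agent. SS verify it when costs are sufficiently convex, but it can fail with fixed costs or nearly linear costs, and it does not apply to discrete actions. The other is that expected pay must rise with the indicator. What is the optimal rating without these hypotheses, and which conclusions depend on them?

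Our main characterization, Theorem \ref{thm:main}, uses neither. It gives the exact value of implementing any action, for any action set and cost function, both over monotone ratings and over all ratings. In smooth models, Proposition \ref{prop:mult} provides a single multiplier that supports every optimal rating, with no constraint qualification. The gain function of SS is the case in which only local constraints bind. We draw three sets of conclusions.

The first concerns censorship. Without the FOA, the local likelihood ratio condition of SS no longer implies lower censorship, even with a strictly convex cost. Theorem \ref{thm:cens} gives the exact condition under which upper, or lower, censorship is the optimal monotone rating whatever the cost. In a one-parameter exponential family, upper censorship implements every action that any monotone rating implements. The reason is that it provides incentives through penalties at the bottom. These penalties fall heavily on an agent who shirks a lot, while the flat top offers little to one who overshoots.

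The second concerns monotonicity. Theorem \ref{thm:loss} shows that it is without loss for all costs in only two special cases. For a given cost, and under regularity conditions, every monotone rating other than full or no disclosure can be improved on by a deterministic rating with finitely many grades. When likelihood ratios are convex in the market value and welfare weights are concave, Theorem \ref{thm:fold} shows that an unrestricted optimum is deterministic and has a single-peaked price, again for every cost.

The third concerns randomization. Proposition \ref{prop:lottery} shows that the optimal monotone rating can be random under all the assumptions of SS, contrary to their Proposition 2, and it gives the sharp number of partitions required.

\subsection{Related Literature}

The model is that of SS, which builds on Holmstr\"om (1999). Related work on disclosure and effort includes Dewatripont, Jewitt and Tirole (1999), Boleslavsky and Kim (2018), H\"orner and Lambert (2021) and Yildirim (2026). Yildirim allows non-monotone ratings and works with first-order conditions, obtaining bounds in general and exact solutions under normality.

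Our two lemmas on unconstrained problems are tools taken from the literature. Lemma \ref{lem:iron} is the ironing lemma of SS; see also Myerson (1981), Rayo (2013) and Kleiner, Moldovanu and Strack (2021). Maximizing a linear function of expected pay over all ratings is the problem of Rayo and Segal (2010), as Doval and Smolin (2024) observe. Its dual is studied by Kramkov and Xu (2022) and Dworczak and Kolotilin (2024). Lemma \ref{lem:dual} is the duality of Kramkov and Xu in different variables: their potential is our $-u_h^2$. We prove it because our weights need not be square integrable. Proposition \ref{prop:two} is an envelope condition for that potential. Theorem \ref{thm:loss} rests on the finding of Rayo and Segal that pooled states are collinear. For a fixed convex or concave weight, pooling in nested pairs is due to Nikandrova and Pancs (2017) and Kolotilin, Corrao and Wolitzky (2025). Theorem \ref{thm:fold} carries that idea to an arbitrary family of incentive constraints.

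In contract theory, multipliers on global deviations appear in Mirrlees (1999), Grossman and Hart (1983), Araujo and Moreira (2001) and Ke and Ryan (2018). Our implementability test parallels that of Hermalin and Katz (1991), and our use of an extremal schedule is in the spirit of Innes (1990). The upper bound in Proposition \ref{prop:lottery} follows the counting argument of Le Treust and Tomala (2019) and Doval and Skreta (2024).

Section \ref{sec:model} contains the model and the main characterization. Section \ref{sec:cens} studies censorship and Section \ref{sec:non} studies non-monotone ratings. All proofs are in the Appendix.

\section{A Model of Ratings with Global Incentive Constraints}\label{sec:model}

An agent chooses an action $a$ from a set $A$ at cost $c(a)$. The action determines the distribution $G(\cdot|a)$ of an indicator $y$. A market that saw $y$ and expected $a$ would pay $\bar v(y;a)$. The intermediary commits to a \emph{rating}, a Markov kernel from $y$ to a signal $s$ in a Euclidean space. The market sees only $s$. As in SS, the agent uses a pure strategy.

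Fix the action $a$ that the market expects. Expectations and the spaces $\cL^r$ refer to $G(\cdot|a)$, and we write $v=\bar v(\cdot;a)$. Signal $s$ is paid $x_s=\E[v|s]$, so the agent's \emph{interim price} is $p(y)=\E[x_s|y]$. The intermediary's payoff is $W(a)+\E[\alpha p]$, where $\alpha(y)$ is a distributional weight. We place no restriction on $A$, $c$ or $W$.

\begin{assumption}\label{as:basic}
Every $G(\cdot|b)$ has a positive density $g(\cdot|b)$ on the same open interval $Y$. For each $a$, the function $v$ is strictly increasing. Moreover, for some $r\in[2,\infty]$ with conjugate exponent $r'$, we have $v\in\cL^r$, while $\alpha$ and all likelihood ratios $L_b=g(\cdot|b)/g(\cdot|a)$ lie in $\cL^{r'}$.
\end{assumption}

We maintain this assumption throughout. Its last part holds whenever $v$ is bounded and $\alpha$ is integrable. It also holds for normal indicators with bounded variances, affine $v$ and bounded $\alpha$. We call any $h\in\cL^{r'}$ a \emph{weight}.

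An agent who chooses $b$ earns $\E[L_bp]-c(b)$. Hence $p$ \emph{implements} $a$ if
\begin{equation}\label{eq:IC}
\E[(1-L_b)p]+c(b)-c(a)\ge0\qquad\text{for all }b\in A.
\end{equation}
Let $\cP$ be the set of interim prices of all ratings, and let $\cM$ consist of the nondecreasing ones. A rating is \emph{monotone} if $p\in\cM$, and \emph{deterministic} if $x_s=p(y)$ almost surely. A deterministic monotone rating is a \emph{monotone partition}: it pools some intervals and reveals the rest.

Let $w(a)$ and $w^{\uparrow}(a)$ be the suprema of $W(a)+\E[\alpha p]$ subject to \eqref{eq:IC}, over $\cP$ and $\cM$ respectively, with $\sup\emptyset=-\infty$. The intermediary's overall value is the supremum of the relevant function over $a$.

\subsection{Interim Prices and Linear Objectives}

We first maximize $\E[hp]$ without incentive constraints. For a quantile $i\in[0,1]$, let $v_Q(i)=v(G^{-1}(i|a))$, and define the \emph{gain function} of $h$ by
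\[
\Gamma_h(i)=\Cov\big(h,\mathbf 1\{G(y|a)>i\}\big).
\]
Its concave envelope is $\cav\Gamma_h$. We identify realizations with their quantiles when convenient.

\begin{lemma}\label{lem:iron}
For every weight $h$,
\[
\max_{p\in\cM}\E[hp]=\E[h]\,\E[v]+\int_0^1\cav\Gamma_h\,dv_Q .
\]
A monotone rating attains the maximum if and only if $p$ is constant on each interval where $\Gamma_h<\cav\Gamma_h$, and the slope of $\cav\Gamma_h$ is almost surely constant given the signal. In particular, the partition that pools exactly those intervals attains it.
\end{lemma}

For unrestricted ratings, call a pair $y<y'$ an \emph{inversion} if $h(y)>h(y')$. At such a pair the intermediary would like to move pay from the higher realization to the lower one. Say that $u\in\cL^2$ \emph{separates} $h$ if
\begin{equation}\label{eq:sep}
u(y')-u(y)\ge\sqrt{(v(y')-v(y))(h(y)-h(y'))}
\end{equation}
for all inversions in some subset of $Y$ of full measure.

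\begin{lemma}\label{lem:dual}
Every weight $h$ has a unique separating function $u_h$ of least $\cL^2$ norm, and
\[
\max_{p\in\cP}\E[hp]=\E[hv]+\E[u_h^2].
\]
Write $\eta_s=\E[h|s]$. A rating attains the maximum if and only if, for almost every $s$, there is $k_s\ge0$ such that, almost surely given $s$,
\begin{equation}\label{eq:line}
u_h(y)=k_s\,(v(y)-x_s),\qquad h(y)-\eta_s=-k_s^2\,(v(y)-x_s).
\end{equation}
\end{lemma}

\subsection{The Main Characterization}

Let $\mu=(\mu_b)_{b\in A}$ be nonnegative with finite support. Define
\[
h_\mu=\alpha+\sum_b\mu_b(1-L_b),\qquad C(\mu)=\sum_b\mu_b\,(c(b)-c(a)).
\]
Let $F(i|b)=G(G^{-1}(i|a)|b)$ be the distribution of the quantile after a deviation to $b$. The gain function of $h_\mu$ is
\[
\Gamma(i;\mu)=\Gamma_\alpha(i)+\sum_b\mu_b\,\big(F(i|b)-i\big).
\]

\begin{theorem}\label{thm:main}
For every action set, cost function and action $a$,
\begin{align}
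w^{\uparrow}(a)&=W(a)+\E[\alpha]\,\E[v]+\inf_\mu\Big\{\int_0^1\cav\Gamma(i;\mu)\,dv_Q(i)+C(\mu)\Big\},\label{eq:D1}\\
w(a)&=W(a)+\inf_\mu\Big\{\E[h_\mu v]+\E[u_{h_\mu}^2]+C(\mu)\Big\}.\label{eq:D2}
\end{align}
In each case, the infimum is finite if and only if a rating in the class implements $a$, and an optimal rating for $a$ then exists.
\end{theorem}

Setting $\alpha=0$ gives an exact test. A monotone rating implements $a$ if and only if every finite lottery $\sigma$ over actions satisfies
\[
c(a)-\sum_b\sigma_bc(b)\le\int_0^1\cav\Big[\sum_b\sigma_bF(i|b)-i\Big]\,dv_Q(i).
\]
The left side is the cost saved by the mixed deviation. The right side is the largest loss of pay that a monotone rating can impose on it.

\paragraph{Multipliers.}
The infima in Theorem \ref{thm:main} need not be attained, since $\mu$ may put ever more mass on ever smaller deviations. In smooth models we can account for these limits.

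\begin{assumption}\label{as:smooth}
The set $A\subset\R^N$ is compact and $a$ is an interior point. The maps $b\mapsto L_b\in\cL^{r'}$ and $c$ are continuous on $A$ and twice continuously differentiable near $a$. The map $b\mapsto\bar v(\cdot;b)L_b\in\cL^1$ is continuous at $a$.
\end{assumption}

Let $\ell=\nabla_bL_b|_{b=a}$ be the vector of scores. Index deviations by their direction and size, using the compact set $K=\{(z,t):|z|=1,\ t\ge0,\ a+tz\in A\}$. For $t>0$ put
\[
Q_{z,t}=\frac{L_{a+tz}-1-t\,z\cdot\ell}{t^2},\qquad
S_p(z,t)=\frac{c(a+tz)-c(a)-t\,z\cdot\nabla c(a)}{t^2}-\E[Q_{z,t}\,p].
\]
By Taylor's theorem, both extend continuously to $t=0$. Condition \eqref{eq:IC} is equivalent to
\[
\E[\ell p]=\nabla c(a)\quad\text{and}\quad S_p\ge0\text{ on }K.
\]
The FOA keeps only the equality. We say that $p$ implements $a$ \emph{strictly} if the equality holds and $S_p>0$. This means that $a$ is the agent's only optimum and that her Hessian there is negative definite.

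\begin{proposition}\label{prop:mult}
Suppose Assumption \ref{as:smooth} holds. Let $\cC$ be $\cP$ or $\cM$, and let $a$ be implementable in $\cC$. There are $\theta\in\{0,1\}$, $\lambda\in\R^N$ and a finite measure $\nu\ge0$ on $K$, not all zero, with the following property. Put
\[
h=\theta\alpha+\lambda\cdot\ell-\int_KQ\,d\nu .
\]
Every price that is optimal for $a$ in $\cC$ maximizes $\E[hp]$ over $\cC$ and satisfies $S_p=0$, $\nu$-almost everywhere. Moreover:
\begin{enumerate}
\item If $\theta=1$, every price in $\cC$ that implements $a$ and has these two properties is optimal.
\item If $a$ is a limit of actions that the class of ratings cannot implement, one can take $\theta=0$. The two properties then hold for every price in $\cC$ that implements $a$.
\end{enumerate}
\end{proposition}

Lemmas \ref{lem:iron} and \ref{lem:dual}, applied to this $h$, describe the optimal ratings. If some optimal rating implements $a$ strictly, then $\nu=0$. With $\theta=1$ we then get $\Gamma_h=\Gamma_\alpha-\lambda\cdot\nabla_bF(\cdot|b)|_{b=a}$, which is the gain function of SS up to an affine term. Part 2 covers the highest implementable effort when that effort is interior.

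\subsection{The Role of Randomization}

Every weight has a monotone partition among its monotone maximizers. That partition, however, need not satisfy the incentive constraints.

\begin{proposition}[Lotteries over partitions]\label{prop:lottery}
Suppose that a monotone rating implements $a$, and that whether $p$ implements $a$ depends only on $\E[f_1p],\dots,\E[f_dp]$ for some weights $f_j$. Then some optimal monotone rating for $a$ is a public lottery over at most $d+1$ monotone partitions. One can take $d=|A|-1$ if $A$ is finite, and $d=N$ under the FOA.

For every $N\ge1$ there is a model with $N$ tasks, satisfying the FOA and the independence assumption of SS, in which no lottery over $N$ or fewer monotone partitions is optimal among monotone ratings.
\end{proposition}

For $N=1$, the optimum in our example is a pass--fail test whose result is published with a probability strictly between zero and one. So Proposition 2 of SS does not hold as stated. Its proof takes two distinct partitions to differ on an interval that one reveals and the other pools. They may instead differ only by a cutoff between two adjacent pools. Both then maximize the Lagrangian if the gain function touches a linear piece of its envelope at that cutoff.

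For unrestricted ratings, the bound on randomization does not grow with the number of constraints.

\begin{proposition}[At most two prices]\label{prop:two}
Let $v$ and the weight $h$ be locally Lipschitz, with $v'>0$ and $h'\ne0$ almost everywhere. Under any rating that maximizes $\E[hp]$ over $\cP$, the discount $\delta=v(y)-x_s$ almost surely has the sign of $u_h(y)$ and solves
\[
h'(y)\,\delta^2+(u_h^2)'(y)\,\delta=v'(y)\,u_h(y)^2 ,
\]
where $(u_h^2)'$ is the approximate derivative. Thus almost every realization receives at most two prices, and only one if $h'(y)>0$.
\end{proposition}

\section{Optimal Censorship under Arbitrary Costs}\label{sec:cens}

This section considers monotone ratings. \emph{Upper censorship} reveals the quantiles below some $t\in[0,1]$ and pools the rest. \emph{Lower censorship} does the reverse.

SS say that a technology has the expanding likelihood ratio property (ELRP) if, at every effort, the score first falls and then rises in $y$. Either part may be empty. Under ELRP and the FOA, they show that lower censorship implements the highest implementable effort. The FOA cannot be dropped from that result.

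\begin{example}\label{ex:elrp}
Let $Y=(-1,1)$, $\bar v(y;a)=y$ and $A=[0,1]$, and let $g(y|b)$ be proportional to $\exp(-\varepsilon\int_b^1\varphi_\tau(y)\,d\tau)$. Here $\varphi_\tau=y^2$ for $\tau\le\frac12-\varepsilon$ and $\varphi_\tau=y^3$ for $\tau\ge\frac12+\varepsilon$. In between, $\varphi_\tau$ moves smoothly along the segments from $y^2$ to $y$ and from $y$ to $y^3$. The score at $b$ is $\varepsilon\varphi_b$ plus a constant, so ELRP holds. For small $\varepsilon$ there is a smooth, increasing and strictly convex cost under which $a=1$ is implemented by pooling a middle interval, but not by any lower censorship.
\end{example}

The correct condition involves all mixed deviations. Let $\cH$ be the set of finite nonnegative combinations of $\alpha$ and the functions $-L_b$, $b\in A$.

\begin{theorem}\label{thm:cens}
The following statements are equivalent.
\begin{enumerate}
\item For every cost function under which a monotone rating implements $a$, some upper censorship is optimal for $a$ among monotone ratings.
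\item For every $h\in\cH$ there is $t\in[0,1]$ such that $\cav\Gamma_h$ equals $\Gamma_h$ on $[0,t]$ and is affine on $[t,1]$.
\end{enumerate}
The same holds for lower censorship, with the two intervals interchanged.
\end{theorem}

Statement 2 holds if every $h\in\cH$ is single-peaked, because $\Gamma_h$ is then concave up to some point and convex after it. In particular, it holds if $\alpha$ is concave and every $L_b$ is convex in a common increasing statistic $T(y)$.

The leading case is an exponential family, $\log g(y|b)=f(y)+m(b)T(y)-n(b)$, in which each $L_b$ is an exponential function of $T$. Let $\alpha$ be concave in $T$, for instance zero. Then upper censorship is without loss among monotone ratings for every $W$, every cost and every action set. The action set may be discrete or multidimensional, and the cost need not be convex or continuous. The design problem reduces to choosing an action and one threshold.

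A second case is a normal indicator whose mean and variance both depend on effort. Here $L_b$ is convex in $y$ whenever $b$ has at least the variance of $a$. So with $\alpha=0$, upper censorship suffices for any action of least variance, whatever the cost.

\section{Optimal Non-Monotone Ratings}\label{sec:non}

SS justify monotonicity by the agent's ability to lower the indicator after the fact. When she cannot do so, the restriction is usually costly.

\begin{theorem}\label{thm:loss}
Let $\alpha$ and all $L_b$ be continuous in $y$.
\begin{enumerate}
\item We have $w^{\uparrow}(a)=w(a)$ for every cost function if and only if the functions $\alpha$ and $-L_b$, $b\in A$, are either all nondecreasing or all affine in $v$.
\item Fix a cost function. Suppose Assumption \ref{as:smooth} holds, $\ell$ is continuous, and $a$ is implemented strictly by a monotone price $p$ that is neither $v$ nor constant.
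\begin{enumerate}
\item If no nonzero linear combination of $\ell_1,\dots,\ell_N$ is constant on an interval, then every action near $a$ is implemented by a deterministic rating with finitely many signals.
\item If no nonzero linear combination of $\alpha,\ell_1,\dots,\ell_N$ is constant on an interval, then such a rating implements $a$ and gives the intermediary strictly more than $p$ does.
\end{enumerate}
\end{enumerate}
\end{theorem}

The conditions in part 2 are versions of the independence assumption of SS, and their method of verifying the FOA yields strictness. Under these conditions, a rating that censors one tail and implements an interior action never maximizes effort among all ratings. With several tasks and $\alpha=0$, it can be optimal only if the action is already a local maximum of $W$.

The next result says what replaces censorship. A price is \emph{single-peaked} if it is nondecreasing up to some point and nonincreasing after it, where either part may be empty. It is \emph{single-dipped} if its negative is single-peaked.

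\begin{theorem}\label{thm:fold}
Suppose that $\alpha$ is a concave function of $v$ and that every $L_b$ is a convex function of $v$. For every cost function under which $a$ is implementable, some rating that is optimal for $a$ among all ratings is deterministic and has a single-peaked price. With concave and convex interchanged, the same holds with a single-dipped price.
\end{theorem}

The theorem covers exponential families with $\alpha=0$ and $v$ affine in $T$, including the normal career concerns model. We close with an example that can be solved explicitly.

\begin{example}\label{ex:fold}
The agent either works or shirks, $Y=(0,1)$ and $v=y$. Work gives the density $2y$ and shirking gives $2y(1-h(y))$, where
\[
h(y)=y^2-\tfrac52my+\tfrac53m-\tfrac12,\qquad 0<m\le\tfrac12 .
\]
A price implements work if and only if $\E[hp]$ is at least the extra cost of working. Full disclosure gives $D=\frac1{15}-\frac{5m}{36}$. The best monotone rating pools $y<5m/3$ and gives $D+\frac{625}{2916}m^5$. The best rating announces $|y-m|$ when $y<2m$ and reveals $y$ otherwise. It pays $m+(y-m)^2/m$ below $2m$ and gives $D+\frac4{15}m^5$. Its gain over full disclosure is about 24 percent larger than that of censorship.
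\end{example}

\section{Conclusion}

Concavification of a gain function does not depend on the first-order approach. Global deviations add terms to that function, and these terms decide when censorship is optimal. The restriction to monotone ratings matters more: if the agent cannot sabotage the indicator, the intermediary typically gains by pooling realizations that are far apart.

We have not treated mixed strategies, and outside special cases the multipliers are not available in closed form. We also leave open an exact condition on the technology under which monotone partitions suffice for every cost.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Araujo, A. and H. Moreira (2001): ``A General Lagrangian Approach for Non-Concave Moral Hazard Problems,'' \emph{Journal of Mathematical Economics}, 35.

Boleslavsky, R. and K. Kim (2018): ``Bayesian Persuasion and Moral Hazard,'' working paper.

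Dewatripont, M., I. Jewitt and J. Tirole (1999): ``The Economics of Career Concerns, Part I,'' \emph{Review of Economic Studies}, 66.

Doval, L. and V. Skreta (2024): ``Constrained Information Design,'' \emph{Mathematics of Operations Research}, 49.

Doval, L. and A. Smolin (2024): ``Persuasion and Welfare,'' \emph{Journal of Political Economy}, 132.

Dvoretzky, A., A. Wald and J. Wolfowitz (1951): ``Relations among Certain Ranges of Vector Measures,'' \emph{Pacific Journal of Mathematics}, 1.

Dworczak, P. and A. Kolotilin (2024): ``The Persuasion Duality,'' \emph{Theoretical Economics}, 19.

Grossman, S. and O. Hart (1983): ``An Analysis of the Principal-Agent Problem,'' \emph{Econometrica}, 51.

Hermalin, B. and M. Katz (1991): ``Moral Hazard and Verifiability,'' \emph{Econometrica}, 59.

Holmstr\"om, B. (1999): ``Managerial Incentive Problems: A Dynamic Perspective,'' \emph{Review of Economic Studies}, 66.

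H\"orner, J. and N. Lambert (2021): ``Motivational Ratings,'' \emph{Review of Economic Studies}, 88.

Innes, R. (1990): ``Limited Liability and Incentive Contracting with Ex-Ante Action Choices,'' \emph{Journal of Economic Theory}, 52.

Ke, R. and C. T. Ryan (2018): ``A General Solution Method for Moral Hazard Problems,'' \emph{Theoretical Economics}, 13.

Kleiner, A., B. Moldovanu and P. Strack (2021): ``Extreme Points and Majorization: Economic Applications,'' \emph{Econometrica}, 89.

Kolotilin, A., R. Corrao and A. Wolitzky (2025): ``Persuasion and Matching: Optimal Productive Transport,'' \emph{Journal of Political Economy}, 133.

Kramkov, D. and Y. Xu (2022): ``An Optimal Transport Problem with Backward Martingale Constraints Motivated by Insider Trading,'' \emph{Annals of Applied Probability}, 32.

Le Treust, M. and T. Tomala (2019): ``Persuasion with Limited Communication Capacity,'' \emph{Journal of Economic Theory}, 184.

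Mirrlees, J. (1999): ``The Theory of Moral Hazard and Unobservable Behaviour: Part I,'' \emph{Review of Economic Studies}, 66.

Myerson, R. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6.

Nikandrova, A. and R. Pancs (2017): ``Conjugate Information Disclosure in an Auction with Learning,'' \emph{Journal of Economic Theory}, 171.

Rayo, L. (2013): ``Monopolistic Signal Provision,'' \emph{B.E. Journal of Theoretical Economics}, 13.

Rayo, L. and I. Segal (2010): ``Optimal Information Disclosure,'' \emph{Journal of Political Economy}, 118.

Saeedi, M. and A. Shourideh (2020): ``Optimal Rating Design under Moral Hazard,'' arXiv:2008.09529. Result numbers refer to the version with this title.

Yildirim, H. (2026): ``Rating Multiple Agents with Career Concerns,'' arXiv:2610.24819.

\endgroup

\appendix
\section{Proofs}

\subsection{Preliminaries}

We give $\cP$ the weak topology of $\cL^2$. Every $p\in\cP$ has $\E[p]=\E[v]$ and $\|p\|_r\le\|v\|_r$, so this topology is metrizable on $\cP$. Bounded functions are dense in $\cL^{r'}$. Hence $p\mapsto\E[hp]$ is continuous on $\cP$ for every weight $h$, uniformly over $h$ in a compact subset of $\cL^{r'}$.

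\begin{lemma}\label{lem:compact}
The sets $\cP$ and $\cM$ are convex and compact. The prices of monotone partitions form a compact set, and so do the deterministic single-peaked prices.
\end{lemma}

\begin{proof}
Public lotteries give convexity. Let $p_n\in\cP$ come from random payments $x_n$. These are bounded in $\cL^2$, so along a subsequence $(y,x_n)$ converges in distribution to some $(y,x)$. Let $f\in\cL^2$, and let $\phi$ be continuous with at most linear growth. Since the law of $y$ is fixed, approximating $f$ by bounded continuous functions gives $\E[f(y)\phi(x_n)]\to\E[f(y)\phi(x)]$. Therefore $\E[(v-x)\phi(x)]=0$ for all bounded continuous $\phi$, that is, $\E[v|x]=x$. The rating that announces $x$ has interim price $\E[x|y]$, which is the limit of $p_n$. So $\cP$ is compact. The subset $\cM$ is convex and norm closed, hence compact.

Now let the $p_n$ be deterministic and single-peaked. Pass to a subsequence along which the quantiles of the peaks converge. Apply Helly's theorem on each side of the limit. A further subsequence converges almost everywhere, and hence in $\cL^1$, to a single-peaked $p$. The identity $\E[(v-p_n)\phi(p_n)]=0$ passes to the limit, so $\E[v|p]=p$ and $p$ is deterministic. If the $p_n$ are nondecreasing, so is $p$.
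\end{proof}

Given a rating, draw $y$ and $y'$ independently from the posterior given $s$, and write $\Delta f=f(y')-f(y)$. Since $\E[h(y)v(y')]=\E[hp]$, every weight $h$ and every $u\in\cL^2$ satisfy
\begin{equation}\label{eq:id}
\E[hv]+\E[u^2]-\E[hp]=\tfrac12\E\big[(\Delta u)^2+\Delta v\,\Delta h\big]+\E\big[\E[u|s]^2\big].
\end{equation}

\subsection{Proof of Lemma \ref{lem:iron}}

Put $\bar h=\E[h]-(\cav\Gamma_h)'$, a nondecreasing function. On each maximal interval where $\Gamma_h<\cav\Gamma_h$, it equals the average of $h$ there. Elsewhere it equals $h$ almost everywhere. So $\bar h$ is a weight. Let $p\in\cM$ have quantile form $p_Q$. Integration by parts gives
\[
\E[(\bar h-h)p]=\int(\cav\Gamma_h-\Gamma_h)\,dp_Q,\qquad
\E[\bar hv]=\E[h]\,\E[v]+\int\cav\Gamma_h\,dv_Q .
\]
For unbounded $p$ or $v$, truncate and use monotone convergence. Applying \eqref{eq:id} to $\bar h$ with $u=0$, we obtain
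\[
\E[\bar hv]-\E[hp]=\int(\cav\Gamma_h-\Gamma_h)\,dp_Q+\tfrac12\E[\Delta v\,\Delta\bar h].
\]
Both terms are nonnegative. They vanish exactly under the two stated conditions, which the stated partition meets. \qed

\subsection{Proof of Lemma \ref{lem:dual}}

Let $R=\max_{\cP}\E[hp]$. If $u$ separates $h$, then $(\Delta u)^2+\Delta v\Delta h\ge0$ for all pairs in a set of full measure. So \eqref{eq:id} gives $R\le\E[hv]+\E[u^2]$. We construct a separating function for which the reverse inequality holds.

\emph{Finitely many states.} Let state $k$ have probability $f_k>0$, value $v_k$ and weight $h_k$. For pairs with $v_i<v_j$ and $h_i>h_j$, put $d_{ij}=\sqrt{(v_j-v_i)(h_i-h_j)}$. Minimize $\frac12\sum f_ku_k^2$ subject to $u_j-u_i\ge d_{ij}$. A large multiple of $v$ is feasible. The solution has multipliers $\tau_{ij}\ge0$, positive only on binding constraints, with
\[
f_ku_k=\sum_i\tau_{ik}-\sum_j\tau_{kj}.
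\]
Choose such multipliers with the least sum. Suppose that $\tau_{ik}>0$ and $\tau_{kj}>0$. By Cauchy--Schwarz, $d_{ij}\ge d_{ik}+d_{kj}=u_j-u_i$, so the constraint for $(i,j)$ binds. We could then lower $\tau_{ik}$ and $\tau_{kj}$ by a small amount and raise $\tau_{ij}$ by that amount, which would reduce the sum. Hence $\tau_{ij}>0$ implies $u_i<0<u_j$, and the multipliers involving $k$ add up to $f_k|u_k|$.

Reveal each state with $u_k=0$. Let every other state $k$ send the signal $(i,j)$, for $k\in\{i,j\}$, with probability $\tau_{ij}/(f_k|u_k|)$. Both terms on the right of \eqref{eq:id} vanish, so this rating yields $\E[hv]+\E[u^2]$.

\emph{The general case.} Take successively finer finite partitions of $Y$ into intervals that generate the Borel sets. Let $v_n$ and $h_n$ be the conditional expectations of $v$ and $h$, and let $u_n$ solve the finite problem. The rating just constructed is a rating of $y$, so $\E[h_nv_n]+\E[u_n^2]\le R$. By martingale convergence, $(v_n,h_n)\to(v,h)$ almost everywhere and $\E[h_nv_n]=\E[h_nv]\to\E[hv]$. So a subsequence of $u_n$ converges weakly to some $u$ with $\E[hv]+\E[u^2]\le R$.

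By Mazur's lemma, suitable convex combinations of the tails of this subsequence converge to $u$ almost everywhere. An inversion between points of convergence is an inversion of $(v_n,h_n)$ for all large $n$. Thus \eqref{eq:sep} passes to the limit and $u$ separates $h$. It has least norm, and it is the only such function because the separating functions form a convex set.

\emph{Optimal ratings.} By \eqref{eq:id}, a rating is optimal if and only if $\E[u_h|s]=0$ and $(\Delta u_h)^2+\Delta v\Delta h=0$ almost surely. Condition \eqref{eq:line} implies both. Conversely, take a pair $y<y'$ satisfying the second equality. By \eqref{eq:sep}, the ratio $k=\Delta u_h/\Delta v$ is nonnegative, and $\Delta h=-k^2\Delta v$. For three points that satisfy the equality pairwise, the outer $k$ is a weighted average of the two inner ones, and its square is the same average of their squares. So the three ratios agree. By Fubini's theorem, almost every posterior puts $(v,h,u_h)$ on a line with direction $(1,-k_s^2,k_s)$. That line contains the mean $(x_s,\eta_s,0)$, which gives \eqref{eq:line}. \qed

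\medskip
We record two consequences for an optimal rating. Let $Y_0$ be a set of full measure on which $u_h$ satisfies \eqref{eq:sep}. Discard a null set of signals, so that every posterior is carried by $Y_0$, gives $v$ finite variance and satisfies \eqref{eq:line}. Fix $y\in Y_0$ and average $(\Delta u_h)^2+\Delta v\Delta h\ge0$ over $y'$ given $s$. The result is
\begin{equation}\label{eq:env}
J_s(y):=u_h(y)^2+(v(y)-x_s)(h(y)-\eta_s)\ge0,
\end{equation}
with equality almost surely given $s$. Averaging \eqref{eq:env} given another signal $s'$ yields
\begin{equation}\label{eq:ord}
(x_{s'}-x_s)(\eta_{s'}-\eta_s)\ge0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\cC$ be $\cP$ or $\cM$. Write $I_b(p)$ for the left side of \eqref{eq:IC}, and $\omega$ for the supremum of $\E[\alpha p]$ over the prices in $\cC$ that implement $a$. By Lemma \ref{lem:compact}, it is attained if such prices exist. Since
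\[
\E[h_\mu p]+C(\mu)=\E[\alpha p]+\sum_b\mu_bI_b(p),
\]
we have $\omega\le\max_{\cC}\E[h_\mu p]+C(\mu)$ for every $\mu$.

Take a real number $t>\omega$. The closed subsets $\{\E[\alpha p]\ge t\}$ and $\{I_b\ge0\}$, $b\in A$, of the compact set $\cC$ have no common point. The same is therefore true with $b$ restricted to some finite set $B$. So the image of $\cC$ under $p\mapsto(\E[\alpha p]-t,(I_b(p))_{b\in B})$ is compact, convex and disjoint from the nonnegative orthant. Strict separation gives $(\theta,\mu)\ge0$ with
\[
\max_{p\in\cC}\Big\{\theta(\E[\alpha p]-t)+\sum_{b\in B}\mu_bI_b(p)\Big\}<0 .
\]
The inequality survives a small increase in $\theta$, so after rescaling we may take $\theta=1$. Then $\max_{\cC}\E[h_\mu p]+C(\mu)<t$. Hence
\[
\omega=\inf_\mu\Big\{\max_{p\in\cC}\E[h_\mu p]+C(\mu)\Big\},
\]
including when $\omega=-\infty$. Lemmas \ref{lem:iron} and \ref{lem:dual}, with $\E[h_\mu]=\E[\alpha]$, give \eqref{eq:D1} and \eqref{eq:D2}. \qed

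\subsection{Proof of Proposition \ref{prop:mult}}

Write $Z(p)=\E[\ell p]-\nabla c(a)$. We first prove a stability property.

\begin{lemma}\label{lem:stable}
Under Assumption \ref{as:smooth}, suppose that $p\in\cC$ implements $a$ strictly and that $0$ is interior to $Z(\cC)$. Then ratings of the same class implement all actions near $a$. If $\cC=\cP$, these ratings can be taken deterministic with finitely many signals, and the one for $a$ can have a price $q$ with $\E[\alpha q]$ arbitrarily close to $\E[\alpha p]$.
\end{lemma}

\begin{proof}
Let $U(b)=\E[L_bp]-c(b)$. Choose a closed ball $B$ around $a$ on which the Hessian of $U$ is negative definite. Then $\sup_{A\setminus B}U<U(a)$. Use the norm $\sup_A|\cdot|+\|\cdot\|_{C^2(B)}$. Let $\mathcal N$ be an open ball around $U$ so small that each member is concave on $B$ and is lower outside $B$ than at $a$. A critical point in $B$ of any member of $\mathcal N$ is then a global maximum.

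Choose $q_0,\dots,q_N\in\cC$ such that $0$ is interior to the convex hull of the $Z(q_j)$. Replace each $q_j$ by $(1-\varepsilon)p+\varepsilon q_j$ for a small $\varepsilon$. This keeps that property and puts the agent's payoff functions in $\mathcal N$.

Both properties are open in $q_j$, so we may assume that each $q_j$ comes from a rating with finitely many signals. For $\cP$, coarsen the signal and use martingale convergence. For $\cM$, Lemma \ref{lem:iron} and the separation theorem show that $\cM$ is the closed convex hull of the monotone partitions. We may therefore use finite public lotteries over finite monotone partitions, which remain monotone under any market belief.

If the market expects $\hat a$, a signal $s$ sent with probabilities $\pi(s|y)$ is paid
\[
\E[\pi(s|y)\,\bar v(y;\hat a)L_{\hat a}]\big/\E[\pi(s|y)L_{\hat a}].
\]
This is continuous at $\hat a=a$. So for $\hat a$ near $a$, the $N+1$ payoff functions remain in $\mathcal N$, and the convex hull of their gradients at $\hat a$ contains $0$. A public lottery over these ratings has a payoff function in $\mathcal N$ with zero gradient at $\hat a$. It implements $\hat a$.

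For the last claim we use the theorem of Dvoretzky, Wald and Wolfowitz (1951). Given an atomless distribution, a kernel $\pi$ into a finite set and finitely many integrable functions $f$, there is a measurable partition $(Y_s)$ with $\E[f\mathbf 1_{Y_s}]=\E[f\pi(s|y)]$ for all these $f$ and all $s$. Apply it to $\alpha$, $L_{\hat a}$, $\bar v(\cdot;\hat a)L_{\hat a}$ and the components of $\nabla L_{\hat a}$. Include also a fine finite net in $\cL^1$ for the compact set formed by the $L_b$, $b\in A$, and their first two derivatives on $B$. Payments and the gradient at $\hat a$ are unchanged, and the payoff function stays in $\mathcal N$. When $\hat a=a$, each step changes $\E[\alpha p]$ by an arbitrarily small amount.
\end{proof}

To prove the proposition, it suffices to find a nonzero $(\theta,\lambda,\nu)$, with $\theta\ge0$ and $\nu\ge0$, such that
\begin{equation}\label{eq:FJ}
\theta(\E[\alpha p]-\omega)+\lambda\cdot Z(p)+\int S_p\,d\nu\le0\qquad\text{for all }p\in\cC .
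\end{equation}
We can rescale so that $\theta\in\{0,1\}$. The left side is $\E[hp]$ plus a constant. At an optimal price it equals $\int S_p\,d\nu\ge0$, so that price has both stated properties. If $\theta=0$, the same is true of every implementing price. If $\theta=1$, an implementing price with both properties makes the left side zero, and so has $\E[\alpha p]=\omega$.

If $0$ is not interior to the convex set $Z(\cC)$, a supporting hyperplane gives \eqref{eq:FJ} with $\theta=0$ and $\nu=0$. Otherwise, consider the following subset of $\R\times\R^N\times C(K)$:
\[
\big\{(\E[\alpha p]-\omega-t,\ Z(p),\ S_p-f):p\in\cC,\ t>0,\ f\in C(K),\ f>0\big\}.
\]
It is convex and omits the origin. Its interior is nonempty, because $Z(\cC)$ has interior points and $\E[\alpha p]$ and $S_p$ are uniformly bounded. Separating it from the origin gives a nonzero $(\theta,\lambda,\nu)$. Large $t$ and $f$ force $\theta\ge0$ and $\nu\ge0$, and letting $t$ and $f$ tend to zero gives \eqref{eq:FJ}.

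For part 2, we may again assume that $0$ is interior to $Z(\cC)$. By Lemma \ref{lem:stable}, no price in $\cC$ implements $a$ strictly. The displayed set therefore still omits the origin when its first coordinate is deleted. Separation now gives \eqref{eq:FJ} with $\theta=0$. \qed

\subsection{Proof of Proposition \ref{prop:lottery}}

Let $\Phi(p)=(\E[\alpha p],\E[f_1p],\dots,\E[f_dp])$. The image of the monotone partitions under $\Phi$ is compact by Lemma \ref{lem:compact}. By Lemma \ref{lem:iron}, it has the same support function as $\Phi(\cM)$, which is therefore its convex hull. An optimal price maps to a boundary point of this hull, since its first coordinate cannot be raised alone. Carath\'eodory's theorem in a supporting hyperplane expresses that point as a lottery over at most $d+1$ partitions.

For sharpness, let $Y=(0,1)$, $\bar v(y;b)=y$ and
\[
g(y|b)=1+\sum_{n=1}^Nb_n\ell_n(y),\qquad \ell_n(y)=(n+1)y^n-1,
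\]
with $b$ in a small cube around $0$. Choose $W$ so that $a=0$ is the only optimal action. Fix $0<i_1<\dots<i_N<1$ and put
\[
\Gamma(i)=-i(1-i)\prod_{j=1}^N(i-i_j)^2,\qquad\alpha=M-\Gamma',
\]
with $M$ large enough that $\alpha>0$. The polynomial $\alpha g(\cdot|b)$ has degree greater than $N$. It is therefore not a linear combination of $g$ and its derivatives in $b$ on any interval, which is the independence assumption of SS.

For monotone $p$ we have $\E[\alpha p]=M/2+\int\Gamma\,dp\le M/2$. Equality holds exactly for step functions that jump only at the $i_j$. If the jumps are $\xi_j$, then $\E[\ell_np]=\sum_j\xi_j(i_j-i_j^{n+1})$. This linear map of $\xi$ is invertible, because the polynomials $(i-i^{n+1})/(i(1-i))$ have degrees $0,\dots,N-1$.

There are $2^N$ interval partitions with cutoffs among the $i_j$. Their jump vectors include $0$ and a positive multiple of each unit vector, so their convex hull has interior points. Choose a price $p^\circ$ in this hull that is not in the hull of any $N$ of them. Let $c(b)=1+b\cdot\E[\ell p^\circ]+|b|^2/2$. The agent's payoff is strictly concave under every rating, so the FOA is valid. A price implements $0$ exactly when $\E[\ell p]=\E[\ell p^\circ]$. Hence $p^\circ$ is the only optimal monotone price. A lottery over monotone partitions that generates it can use only the $2^N$ partitions above, and must use at least $N+1$ of them. \qed

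\subsection{Proof of Proposition \ref{prop:two}}

Write $u=u_h$ and $\psi=u^2+vh$. Inequality \eqref{eq:env} says that $\psi\ge\eta_sv+x_sh-x_s\eta_s$ on $Y_0$, with equality for almost every $(y,s)$. Let $\psi_n$ be the supremum of the right side over signals with $|x_s|,|\eta_s|\le n$. For large $n$ it is locally Lipschitz.

For almost every $(y,s)$ and all large $n$, the functions $v,h,\psi_n$ are differentiable at $y$, and $y$ is a density point of $\{\psi=\psi_n\}$. The function $\psi_n-\eta_sv-x_sh$ is minimized at $y$. So $\psi$ has approximate derivative $\eta_sv'+x_sh'$ there, and
\[
(u^2)'=-v'\,(h-\eta_s)-h'\delta .
\]
Multiply by $\delta$ and use $\delta(h-\eta_s)=-u^2$ to obtain the quadratic equation. If $u(y)=0$, then $(u^2)'(y)=0$, and so $\delta=0$. Otherwise $\delta$ has the sign of $u(y)$ by \eqref{eq:line}. If also $h'(y)>0$, the two roots have opposite signs, so only one is possible. \qed

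\subsection{Proof of Theorem \ref{thm:cens}}

Call $\alpha$ and the functions $-L_b$ the \emph{generators} of $\cH$. Say that $q$ \emph{dominates} $p$ if $\E[fq]\ge\E[fp]$ for every generator $f$.

\begin{lemma}\label{lem:dom}
Let $\cC$ be $\cP$ or $\cM$. A set $\mathcal D\subset\cC$ contains an optimal price, for every cost under which $a$ is implementable in $\cC$, if and only if each $p\in\cC$ is dominated by some $q\in\mathcal D$. In that case, for each $h\in\cH$, the set $\mathcal D$ contains a maximizer of $\E[hp]$ over $\cC$.
\end{lemma}

\begin{proof}
All prices have the same mean. So a dominating price satisfies \eqref{eq:IC} whenever $p$ does, and it gives the intermediary at least as much. Conversely, given $p$, take $c(b)=\E[L_bp]$. Then $p$ implements $a$, and every optimal price dominates $p$. The last claim follows by taking $p$ to maximize $\E[hp]$.
\end{proof}

Let $p_t$ be the price of upper censorship at quantile $t$. It is continuous in $t\in[0,1]$. By Lemma \ref{lem:iron}, $p_t$ maximizes $\E[hp]$ over $\cM$ exactly when $\cav\Gamma_h$ equals $\Gamma_h$ on $[0,t]$ and is affine on $[t,1]$. The first condition persists when $t$ falls and the second when $t$ rises, so these thresholds form an interval. Lemma \ref{lem:dom} shows that statement 1 implies statement 2.

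Assume statement 2. Fix $p\in\cM$ and generators $f_1,\dots,f_m$. For $\sigma$ in the unit simplex, put
\[
\Psi(t,\sigma)=\sum_j\sigma_j\E[f_j(p_t-p)].
\]
For each $\sigma$, the maximizers in $t$ form a nonempty interval, and the maximum is nonnegative. Kakutani's theorem gives a saddle point $(t^*,\sigma^*)$. Then $\min_\sigma\Psi(t^*,\sigma)=\max_t\Psi(t,\sigma^*)\ge0$, so $\E[f_jp_{t^*}]\ge\E[f_jp]$ for every $j$. By compactness of $[0,1]$, one threshold works for all generators at once. Lemma \ref{lem:dom} gives statement 1. For lower censorship, replace $(y,v,p,h)$ by $(-y,-v,-p,-h)$ throughout. \qed

\subsection{Proof of Theorem \ref{thm:loss}}

\begin{lemma}\label{lem:rigid}
Let $h$ be a continuous weight. A monotone price maximizes $\E[hp]$ over $\cP$ if and only if $h$ is nondecreasing or is a strictly decreasing affine function of $v$. If $h$ is strictly increasing, the only maximizer is $v$. In the decreasing affine case, the only maximizer is constant.
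\end{lemma}

\begin{proof}
The claims for nondecreasing and strictly increasing $h$ follow from \eqref{eq:id} with $u=0$. The decreasing affine case follows from $\E[vp]=\E[x_s^2]$.

Suppose that a monotone price is a maximizer and that $h$ is not nondecreasing. The partition in Lemma \ref{lem:iron} is then also a maximizer, and it pools some interval $I$. By \eqref{eq:line}, $h=\eta-k^2(v-x)$ almost everywhere on $I$, for constants $\eta,k,x$. If $k=0$, then $\Gamma_h$ is affine on $I$ and equals its envelope there, which is impossible. So $h$ is strictly decreasing on $I$.

Suppose that $I$ has an endpoint $y_0\in Y$. At that point the differentiable function $\Gamma_h$ touches its concave envelope, so their slopes agree. This says that $h(y_0)=\E[h\mid y\in I]$, contradicting strict monotonicity on $I$. Hence $I=Y$.
\end{proof}

\emph{Part 1.} If the generators are all nondecreasing or all affine in $v$, so is every $h_\mu$. Lemma \ref{lem:rigid} and Theorem \ref{thm:main} then give $w^{\uparrow}(a)=w(a)$.

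Conversely, suppose this equality holds for every cost. By Lemmas \ref{lem:dom} and \ref{lem:rigid}, every $h\in\cH$ is nondecreasing or affine in $v$. If some generator $f_0$ is not nondecreasing, it is affine and strictly decreasing. For any other generator $f$ and large $M$, the function $f+Mf_0$ is not nondecreasing. It is therefore affine, and so is $f$.

\emph{Part 2.} Let $\Phi(q)=\E[\ell q]$ in case (a), and $\Phi(q)=(\E[\alpha q],\E[\ell q])$ in case (b). Suppose that $\Phi(p)$ is a boundary point of the convex set $\Phi(\cP)$. Then $p$ maximizes $\E[hq]$ for a continuous $h$ that is constant on no interval. By Lemma \ref{lem:rigid}, $p$ is $v$ or a constant, a contradiction. So $\Phi(p)$ is an interior point.

Lemma \ref{lem:stable} now gives (a). In case (b), there is $q\in\cP$ with $\E[\ell q]=\E[\ell p]$ and $\E[\alpha q]>\E[\alpha p]$. For small $\varepsilon>0$, the price $(1-\varepsilon)p+\varepsilon q$ implements $a$ strictly and is better than $p$. Apply Lemma \ref{lem:stable} to it. \qed

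\subsection{Proof of Theorem \ref{thm:fold}}

\emph{Step 1. If $h$ is strictly concave in $v$, every maximizer of $\E[hp]$ over $\cP$ is deterministic and single-peaked.}

Discard null signals as we did before \eqref{eq:env}. A line meets a strictly concave graph at most twice. So by \eqref{eq:line}, each signal either reveals one realization or pools two, $y_s<y_s'$. If there are no pairs, then $p=v$ and we are done.

For a pair, $h(y_s)\ge\eta_s\ge h(y_s')$, so $h$ is strictly decreasing to the right of $y_s'$. No signal can lie entirely to the right of $y_s'$. Such a signal would have a higher $x$ and a lower $\eta$ than $s$, contrary to \eqref{eq:ord}. Put $y^*=\inf_sy_s'$. It follows that every signal contains a point at or below $y^*$. Thus a realization above $y^*$ can only be the upper end of a pair that straddles $y^*$. A realization below $y^*$ can only be revealed or be the lower end of such a pair.

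Suppose that signal $s'$ contains a point $y$ strictly between $y_s$ and $y_s'$. The difference $J_{s'}-J_s$ is $(x_s-x_{s'})h$ plus an affine function of $v$. By \eqref{eq:env}, it is nonnegative at $y_s$ and $y_s'$ and nonpositive at $y$. So it is not strictly concave in $v$, and $x_{s'}\ge x_s$.

Now let $y_1<y_2$ belong to signals with payments $x_1$ and $x_2$. Suppose first that $y_2<y^*$. If $y_1$ is revealed, then $x_1=v(y_1)<v(y_2)\le x_2$. Otherwise $y_2$ lies inside the pair of $y_1$, and again $x_1\le x_2$. Suppose next that $y_1>y^*$. Then $y_1$ lies inside the pair of $y_2$, so $x_1\ge x_2$. A monotone correspondence is single-valued outside a countable set. This proves Step 1.

\emph{Step 2. Every $p\in\cP$ is dominated by a deterministic single-peaked price.}

The function $\phi=-\sqrt{1+v^2}$ is strictly concave in $v$, and it is a weight because $r\ge2$. Fix generators $f_1,\dots,f_m$ and $\varepsilon>0$. By the minimax theorem,
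\[
(q,\sigma)\mapsto\E\Big[\Big(\sum_j\sigma_jf_j+\varepsilon\phi\Big)(q-p)\Big]
\]
has a saddle point $(q^*,\sigma^*)$, with $q^*\in\cP$ maximizing and $\sigma^*$ in the simplex minimizing. Its value is nonnegative, since $q=p$ is feasible. So $\E[(f_j+\varepsilon\phi)(q^*-p)]\ge0$ for every $j$. By Step 1, $q^*$ is deterministic and single-peaked.

Such prices form a compact set by Lemma \ref{lem:compact}. We may therefore let $\varepsilon\to0$, and then pass from finite sets of generators to all of them. Lemma \ref{lem:dom} completes the proof. The single-dipped case follows by changing signs, as in the proof of Theorem \ref{thm:cens}. \qed

\subsection{Calculations for the Examples}

\paragraph{Example \ref{ex:elrp}.}
At $a=1$ the indicator is uniform. With $z=y+\frac13$, the weight $h=y^2+y^3$ equals $z^3-z/3$ plus a constant. Lemma \ref{lem:iron} gives the maximizer $p^\circ$, which pools $|z|<1/\sqrt3$ and reveals the rest. The pooled interval is interior to $Y$. Direct integration gives
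\[
\gamma_1:=\Cov(p^\circ,y^2)=\frac{2}{27\sqrt3},\qquad
\gamma_2:=\Cov(p^\circ,y^3)=\frac15-\frac{8}{135\sqrt3}>2\gamma_1 .
\]
No lower censorship meets the conditions of Lemma \ref{lem:iron}. By compactness, there is $\delta\in(0,\gamma_1)$ such that every lower censorship has $\Cov(p,h)\le\gamma_1+\gamma_2-3\delta$. Uniformly in $p$ and $b$,
\[
\varepsilon^{-1}\E[(1-L_b)p]=(\tfrac12-b)^+\Cov(p,y^2)+\min\{1-b,\tfrac12\}\Cov(p,y^3)+O(\varepsilon(1-b)).
\]
Choose a smooth $c$ with $c(0)=0$ and $c''>0$, such that $c'/\varepsilon$ lies in $[\gamma_1-\delta,\gamma_1-\delta/2]$ on $[0,\frac12]$ and in $[\gamma_2-\delta,\gamma_2-\delta/2]$ on $[\frac12+\varepsilon,1]$. Under $p^\circ$, the left side of \eqref{eq:IC} is at least $\varepsilon(1-b)(\delta/2-O(\varepsilon))$. Under any lower censorship, at $b=0$ it is at most $\varepsilon(-\delta/2+O(\varepsilon))$. For small $\varepsilon$, this proves the claim.

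\paragraph{Example \ref{ex:fold}.}
Given $y<t$, the indicator has mean $2t/3$, second moment $t^2/2$ and variance $t^2/18$, and its covariance with $y^2$ is $t^3/15$. Taking $t=1$ gives $D$. Since $h$ is convex, the best monotone rating is lower censorship. Its threshold solves $\E[h\mid y<t]=h(t)$, so $t=5m/3$. Its gain over full disclosure is $-t^2\Cov(y,h\mid y<t)=t^5/60=625m^5/2916$.

For unrestricted ratings, let $u(y)=(y-m)(2m-y)/\sqrt{2m}$ for $y\le2m$, and $u(y)=0$ otherwise. For $y<y'\le2m$,
\[
(\Delta u)^2+\Delta v\,\Delta h=\frac{(y'-y)^2(y+y'-2m)^2}{2m}\ge0 .
\]
For $y\le2m<y'$, the left side has derivative $(y'-y)(y+3y'-5m)>0$ in $y'$, so it stays nonnegative. It is also nonnegative when both points exceed $2m$, where $h$ is increasing. By \eqref{eq:id}, no rating gives more than $D+\E[u^2]=D+4m^5/15$.

The proposed rating pools $y$ with $2m-y$, with posterior weights proportional to $y$ and $2m-y$. The displayed expression vanishes on these pairs, and $y\,u(y)+(2m-y)\,u(2m-y)=0$. So both terms on the right of \eqref{eq:id} vanish, and the rating attains the bound.

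\end{document}
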